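\documentclass[aps,11pt,amsmath,amssymb]{revtex4}
\begin{document}
\title{A self-gravitating shell tunneling through a dispersive horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the tunneling exponent for the emission from a Schwarzschild black hole of a spherical shell that both gravitates and obeys a modified dispersion relation. No corrected entropy or surface gravity is assumed. We work in a preferred-foliation theory that reduces to general relativity for relativistic matter, solve its constraints exactly, and obtain the exponent as an explicit convergent series in the shell energy $E$ and the departure from Lorentz invariance. For the dispersion relation $p^2=E^2(1+\eta L_p^2E^2)$, the Parikh-Wilczek probability is multiplied, to first order in $\eta$ and in Planck units, by $\exp[-\frac{2179\pi}{512}\eta(M-E)E^3]$. For massless shells with low-energy speed close to one, the exponent is a difference of entropies if and only if the dispersion relation is exactly relativistic. In particular, the tunneling action does not produce a logarithmic correction to the entropy-area law.
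\end{abstract}
\maketitle

\section{Introduction}

A black hole of mass $M$ carries the entropy $S_{BH}=4\pi M^2$ and radiates at the temperature $1/8\pi M$ \cite{Bek,Haw}.\footnote{We set $G=c=\hbar=k=1$, so that $L_p=1$.} Hawking's calculation rests on two idealizations. The emitted quantum does not gravitate, and it stays relativistic down to arbitrarily short wavelengths. Each of these has been removed separately.

Kraus and Wilczek \cite{KW} included self-gravitation by solving the gravitational constraints for a spherical shell. Their work led to the result that the probability of emitting an energy $E$ is governed by the change of $S_{BH}$ \cite{KVK,PW,MP}. On a fixed background, the Hawking effect was shown to survive a modification of the dispersion relation \cite{Unruh,BMPS,CJ,Corley}. The corrections for test particles have since been computed by momentum-space \cite{LR} and Hamilton-Jacobi \cite{WYY} methods. Most recently, Del Porro, Liberati and Schneider compared the tunneling and Bogoliubov approaches to them \cite{DLS}.

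Arzano \cite{Arzano} proposed a formula containing both effects (see also \cite{AMV}). Following \cite{AAP}, he associated the dispersion relation
\begin{equation}\label{mdr}
p^2=E^2(1+\eta E^2)
\end{equation}
with the entropy $S_{BH}+\alpha\ln A$, where $A$ is the horizon area and $\alpha=3\eta/2\pi$. He obtained the emission probability
\begin{equation}\label{arz}
\Gamma\sim\left(1-\frac EM\right)^{2\alpha}\exp\left[-8\pi E\left(M-\frac E2\right)\right].
\end{equation}
In that derivation the surface gravity is fixed from the corrected entropy through the first law. The entropy is therefore an input, and (\ref{mdr}) never enters the equations of motion of the shell. Treatments based on an energy-dependent metric \cite{Rainbow} include back-reaction by carrying over the relativistic rule $M\to M-E$. We know of no calculation in which the tunneling exponent follows from gravitational constraints sourced by a dispersive shell.

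In this letter we give such a calculation, for a general dispersion relation and to all orders in both effects. The result is Eq.~(\ref{main}). It contains the Parikh-Wilczek exponent as its first term, and it replaces (\ref{arz}) by (\ref{new}). It also shows that a Lorentz-violating massless shell cannot be described by \emph{any} corrected entropy. We first recall how the tunneling path is defined in the presence of dispersion. We then reduce the hole-shell system to one degree of freedom and evaluate its action.

\section{Tunneling without a pole}

As in \cite{PW,Arzano}, we take the emission probability to be given by the imaginary part of the action $I$,
\begin{equation}\label{wkb}
\Gamma\sim e^{-B},\qquad B=2\,\mathrm{Im}\,I .
\end{equation}
For a relativistic shell the result is \cite{KVK,PW}
\begin{equation}\label{B0}
B_0=S_{BH}(M)-S_{BH}(M-E)=8\pi E\left(M-\frac E2\right).
\end{equation}
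It is usually extracted from a pole of the momentum at the horizon. Dispersion removes that pole, so the path of integration has to be specified differently.

At a small distance $\xi$ from the horizon, an outgoing test particle has the Hamiltonian $H=\kappa\xi p$. The curve $H=E>0$ has two real branches. The one with $p>0$ describes the escaping quantum, and the one with $p<0$ describes its negative-frequency partner. In the momentum representation the action is
\begin{equation}
I=-\int\xi\,dp=-\frac E\kappa\int\frac{dp}p .
\end{equation}
Passing from $p<0$ to $p>0$ through the upper half plane gives $B=2\pi E/\kappa$.

Now add a term $\epsilon p^3$ to $H$. The momentum becomes finite at $\xi=0$, but $\xi(p)=E/\kappa p-\epsilon p^2/\kappa$ keeps its pole, and the same path still joins the two branches. This is why the momentum representation is used in the dispersive derivations of \cite{BMPS,Corley,LR}. There the high-momentum modes are assumed to reach the horizon in their ground state, and we assume the same.

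We therefore define $I$ as the action along a semicircle in the upper half of the momentum plane, at fixed energy. This prescription and (\ref{wkb}) are our only semiclassical input.

\section{A gravitating shell in a preferred frame}

A modified dispersion relation singles out a frame. Once the shell gravitates, the theory must say how that frame responds. We use the two-derivative action of Ho\v{r}ava gravity \cite{Horava} at its kinetic conformal point, without the acceleration term,
\begin{equation}\label{grav}
I_G=\frac1{16\pi}\int dt\,d^3x\,N_t\sqrt g\left(K_{ij}K^{ij}-\tfrac13K^2+{}^{(3)}\!R\right).
\end{equation}
The trace of the gravitational momentum vanishes here as a primary constraint \cite{BRS}, and the other constraints are then those of Einstein's theory. With relativistic matter, this is general relativity in maximal slicing. With dispersive matter, the slicing becomes physical.

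In spherical symmetry,
\begin{equation}
ds^2=-N_t^2dt^2+L^2(dr+N_rdt)^2+R^2d\Omega^2 .
\end{equation}
The shell is at $r=\hat r$ and has conjugate momentum $p$. In the preferred frame its momentum is $P=p/L$ and its energy is $F(P)$, where $F$ is the outgoing branch of the dispersion relation. With $M$ the total (ADM) mass, the action is
\begin{equation}\label{action}
I=\int dt\left[p\,\dot{\hat r}-M+\int dr\left(\pi_L\dot L+\pi_R\dot R-N_t\mathcal H_t-N_r\mathcal H_r-\nu\mathcal T\right)\right],
\end{equation}
where $\nu$ is a Lagrange multiplier and
\begin{align}
\mathcal H_t&=\frac{L\pi_L^2}{2R^2}-\frac{\pi_L\pi_R}R+\left(\frac{RR'}L\right)'-\frac{R'^2}{2L}-\frac L2+F(P)\,\delta(r-\hat r),\nonumber\\
\mathcal H_r&=R'\pi_R-L\pi_L'-p\,\delta(r-\hat r),\label{constraints}\\
\mathcal T&=L\pi_L+R\pi_R .\nonumber
\end{align}
For $F(P)=P$ this is the action of \cite{FMP,KW} with maximal slicing imposed. Mercati, Gomes, Koslowski and Napoletano \cite{MGKN} solved these constraints for a relativistic dust shell. We follow their use of isotropic coordinates, but with a general $F$ and a black hole inside the shell.

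Define $a=R'/L$ and $b=\pi_L/R$. The constraint $\mathcal T=0$ gives $\pi_R=-L\pi_L/R$. Away from the shell, $\mathcal H_r=0$ then says that $C=R\pi_L$ is constant, and $\mathcal H_t=0$ says that the mass $\frac R2(1-a^2+b^2)$ is constant. Labelling the two sides of the shell by $\pm$, we have
\begin{equation}\label{vac}
b_\pm=\frac{C_\pm}{R^2},\qquad a_\pm^2=1-\frac{2M_\pm}R+\frac{C_\pm^2}{R^4},\qquad M_+=M,\qquad M_-=m\equiv M-E .
\end{equation}
At the shell $L$ and $R$ are continuous, and $\mathcal T=0$ forbids a delta function in $\pi_R$. The constraints therefore contain no ambiguous product of distributions, and integrating them across the shell gives
\begin{equation}\label{jump}
a_+=a_--\frac{F}R,\qquad b_+=b_--\frac PR .
\end{equation}
Here and below $R$ denotes the areal radius of the shell.

As in \cite{KW}, the geometry inside the shell is held fixed. We take it to be the stationary maximal slice of a black hole of mass $m$ \cite{Estabrook}, for which
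\begin{equation}\label{trumpet}
C_-=\frac{3\sqrt3}4\,m^2 .
\end{equation}
For this value $a_-^2$ has a double zero at $R=3m/2$, so the slice ends on an infinite cylinder. This is the universal horizon of \cite{BBM}. The solution of the constraints is now fixed by the two numbers $R$ and $P$.

We choose the radial coordinate so that $L=R/r$ everywhere, with $L\to1$ at infinity. Then $\pi_L\dot L+\pi_R\dot R=\mathcal T\dot R/R=0$, and (\ref{action}) reduces to
\begin{equation}\label{red}
I=\int\left(p\,d\hat r-M\,dt\right).
\end{equation}
In this gauge $d\ln r=dR/(Ra)$ along a slice, and $p\hat r=RP=C_--C_+$. Hence
\begin{equation}\label{X}
p\,d\hat r=(C_--C_+)\,dX,\qquad X\equiv\ln\hat r=\ln R-\int_R^\infty\left(\frac1{a_+(\tilde R)}-1\right)\frac{d\tilde R}{\tilde R}.
\end{equation}

It is convenient to use light-cone combinations,
\begin{equation}
x=a_--b_-,\qquad y=a_-+b_-,\qquad Q=a_++b_+,\qquad u=F+P .
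\end{equation}
We describe the dispersion relation by the function $\chi(u)$ defined by
\begin{equation}
F-P=u\,\chi(u).
\end{equation}
A relativistic shell of rest mass $\mu$ has $\chi=\mu^2/u^2$. The relation (\ref{mdr}) has $\chi=-\eta u^2/16+O(\eta^2u^4)$.

From (\ref{jump}), $Q=y-u/R$ and $a_+-b_+=x-u\chi/R$. From (\ref{vac}), the product of these two is $1-2M/R$, while $xy=1-2m/R$. Subtracting gives the exact energy of the shell,
\begin{equation}\label{energy}
2E=u\left[x+\chi(u)\,Q\right],\qquad Q=y-\frac uR .
\end{equation}

The integral in (\ref{X}) is not elementary, but it drops out of the tunneling exponent. We claim that at fixed $M$
\begin{equation}\label{oneform}
p\,d\hat r=R\ln\frac yQ\;dR+d\Psi ,
\end{equation}
where $\Psi(R,C_+)$ is analytic, and real for real arguments. This holds for $(R,C_+,M)$ in a complex polydisc around $(2m,C_-,m)$ whose size is fixed in units of $m$.

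To prove it, note that $a_-^2\ge27/256$ for $R\ge2m$. In a small enough polydisc, $a_+$ therefore stays away from zero between the shell and infinity, and $X$ and $\ln Q$ are analytic. Treating $R$ and $C_+$ as independent, we find from (\ref{vac}) and (\ref{X})
\begin{equation}
\frac{\partial X}{\partial R}=\frac1{Ra_+}=\frac{\partial}{\partial C_+}\left(R\ln Q\right).
\end{equation}
The form $(C_--C_+)\,dX+R\ln Q\,dR$ is thus closed. So is $R\ln y\,dR$, which depends on $R$ alone. Their difference is exact on the polydisc, which is (\ref{oneform}).

Finally, we use $x$ as a radial variable and write $R=2m\rho(x)$. The relations $xy=1-1/\rho$ and $y=x+3\sqrt3/(8\rho^2)$ give
\begin{equation}
(1-x^2)\rho^2-\rho-\frac{3\sqrt3}8\,x=0 .
\end{equation}
The discriminant equals $(1+\sqrt3x)^2(1-\sqrt3x/2)$, so
\begin{equation}\label{rho}
\rho(x)=\frac{1+(1+\sqrt3\,x)\sqrt{1-\sqrt3\,x/2}}{2(1-x^2)}=\sum_{n\ge0}\rho_nx^n .
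\end{equation}
The horizon is at $x=0$. The first coefficients are
\begin{equation}
\rho_0=1,\quad\rho_1=\frac{3\sqrt3}8,\quad\rho_2=\frac{37}{64},\quad\rho_3=\frac{81\sqrt3}{256},\quad\rho_4=\frac{2179}{4096}.
\end{equation}

\section{Through the dispersive horizon}

The tunneling path runs along the curve (\ref{energy}), from $u=-u_0$ to $u=u_0$, over the upper half of the circle $|u|=u_0$. We assume that $\chi$ is analytic near this circle and that $\chi(\bar u)=\overline{\chi(u)}$. We write $[u^ix^k]$ for the coefficient of $u^ix^k$ in an expansion that is a Laurent series in $u$ on the circle and a Taylor series in $x$. Our main result is the following.

\emph{There is a pure number $\varepsilon>0$ such that, if $0<E\le\varepsilon u_0$, $u_0\le\varepsilon m$ and $|\chi|\le\varepsilon$ on the circle, the tunneling exponent is given by the absolutely convergent series}
\begin{equation}\label{main}
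B=4\pi m\sum_{\substack{n,j\ge0\\ n+j\ge1}}(-1)^j\,\frac{(n+j-1)!}{n!\,j!}\,(2E)^n\,[u^{n-1}x^{n+j-1}]\left\{\rho'(x)\,\chi(u)^j\left(y(x)-\frac u{2m\rho(x)}\right)^{j-1}\right\}.
\end{equation}

For a massless shell with dispersion scale $\Lambda$ and low-energy speed close to one, these conditions cover all energies up to a fixed fraction of $\min(\Lambda,M)$.

To derive (\ref{main}), write (\ref{energy}) as
\begin{equation}\label{fixed}
x=g(x,u),\qquad g=\frac{2E}u-\chi(u)\,Q(x,u).
\end{equation}
Fix $x_0>0$ so that on the disc $|x|\le x_0$ the functions $\rho$ and $y$ are analytic and nonzero, and $R$ lies in the range allowed in (\ref{oneform}). For $\varepsilon$ small enough, the following hold on this disc for $u$ near the circle. The ratio $Q/y$ is close to one. The quantities $M$ and $C_+=C_--Ru(1-\chi)/2$ lie in the polydisc of (\ref{oneform}). Lastly,
\begin{equation}\label{bound}
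|2E/u|+|\chi Q|\le x_0/2 .
\end{equation}
By Rouch\'e's theorem, (\ref{fixed}) has exactly one root $x(u)$ in the disc. It is analytic and single valued around the circle, and real at $u=\pm u_0$. The path thus begins and ends on the two real branches of the energy curve.

We next pass to the momentum representation. Define, at fixed $u$,
\begin{equation}
W(x,u)=\int_0^xR\ln\frac yQ\;\frac{dR}{dx'}\,dx',\qquad Y(x,u)=\frac{\partial W}{\partial u}=\int_0^x\frac{2m\rho'(x')}{Q(x',u)}\,dx' .
\end{equation}
Then (\ref{oneform}) becomes $p\,d\hat r=-Y\,du+d(\Psi+W)$. The function $\Psi+W$ is real at both ends of the path and does not contribute to $\mathrm{Im}\,I$.

The function $Y(x(u),u)$ has a Laurent series $\sum_kY_ku^k$ with real coefficients. Along the semicircle, every term with $k\ne-1$ integrates to a real number, while $\int du/u=-i\pi$. Therefore
\begin{equation}\label{period}
B=2\pi Y_{-1}=i\oint p\,d\hat r ,
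\end{equation}
where the loop is the full circle, taken counterclockwise. Since $B$ is the integral of $p\,d\hat r$ over a closed loop, it is a canonical invariant and is unchanged when $u_0$ is varied within the allowed range.

It remains to find $Y_{-1}$. Lagrange's inversion formula, applied to (\ref{fixed}), gives
\begin{equation}\label{lagrange}
Y(x(u),u)=\sum_{N\ge1}\frac1N\,[x^{N-1}]\left\{\frac{2m\rho'}Q\left(\frac{2E}u-\chi Q\right)^N\right\}.
\end{equation}
By (\ref{bound}) and Cauchy's estimate, the $N$th term is at most a constant times $m\,2^{-N}$, uniformly on the circle. The same bound holds for the sum of the absolute values of its binomial expansion. We may thus expand with $N=n+j$ and take the coefficient of $u^{-1}$ term by term. This proves (\ref{main}).

Let $B_j$ be the part of (\ref{main}) of order $\chi^j$. For $j=0$ we use $[u^{n-1}]Q^{-1}=R^{1-n}y^{-n}$ and $Rxy=R-2m$ to get
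\begin{equation}
B_0=2\pi\sum_{n\ge1}\frac{(2E)^n}n\,\mathop{\mathrm{Res}}_{R=2m}\frac R{(R-2m)^n}=8\pi mE+4\pi E^2 .
\end{equation}
This is the Parikh-Wilczek exponent (\ref{B0}).

A massive relativistic shell provides a further check. For $\chi=\mu^2/u^2$ and $j\ge1$, the highest power of $u$ in $\chi^jQ^{j-1}$ is $u^{-j-1}$. Every $B_j$ with $j\ge1$ then vanishes, and $B=B_0$ for any allowed $\mu$, as the area law requires.

From now on the shell is massless, and $\chi=\sum_{k\ge0}\chi_ku^k$ is analytic at the origin. Its low-energy speed is $F'(0)=(1+\chi_0)/(1-\chi_0)$. The first correction is
\begin{equation}\label{B1}
B_1=-4\pi(M-E)\sum_{k\ge0}(k+2)\,\rho_{k+2}\,\chi_k\,(2E)^{k+1},
\end{equation}
and this expression is exact in $E/M$.\footnote{The slicing enters (\ref{B1}) only through $\rho(x)$. For a test particle in the free-fall frame, $a=1$ and $\rho=(1-x)^{-2}$. With $F=P+C_1P^3$ one then finds $B=8\pi ME(1-10C_1E^2)$ to first order in $C_1$. This agrees with Eqs.~(23) and (24) of \cite{WYY}, evaluated for Schwarzschild.}

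For the dispersion relation (\ref{mdr}) we have $\chi_2=-\eta/16$. Taking $u_0=E/\varepsilon$, the bound on (\ref{lagrange}) shows that all other corrections are $O(\eta^2ME^5)$. Hence
\begin{equation}\label{new}
\Gamma\sim\exp\left[-8\pi E\left(M-\frac E2\right)-\frac{2179\,\pi}{512}\,\eta\,(M-E)\,E^3+O(\eta^2ME^5)\right].
\end{equation}
Superluminal dispersion ($\eta<0$) enhances the emission, and subluminal dispersion suppresses it.

The factor $M-E$ in (\ref{new}) is not what the relativistic rule for back-reaction would give. If one differentiates the test-particle exponent with respect to the energy, and integrates it back over $E'$ with the running mass $M-E'$, one obtains $M-3E/4$ instead.

\section{The fate of the logarithm}

The exponent in (\ref{arz}) contains the term $2\alpha E/M$. No such term occurs in (\ref{main}), because at fixed $m$ its part linear in $E$ is proportional to $m$ for every $\chi$ analytic at the origin. In fact, no other entropy formula can take the place of the logarithmic one.

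\emph{Let $\chi$ be analytic at the origin and independent of the mass of the hole, with $|\chi_0|$ sufficiently small. Suppose that for some function $S$,}
\begin{equation}\label{entropy}
B=S(M)-S(M-E)
\end{equation}
\emph{for all $M$ in an interval and all sufficiently small $E$. Then $F(P)=P$, and $S=S_{BH}$ up to a constant.}

We first show that no coefficient in (\ref{B1}) vanishes. Let $\sum_nA_nx^n$ be the numerator of (\ref{rho}). In terms of $t=\sqrt3x/2$ it equals $1+(1+2t)\sqrt{1-t}$. All Taylor coefficients of $\sqrt{1-t}$ after the constant term are negative, so $A_n<0$ for $n\ge2$.

The series converges at $x=1$ and $x=-1$, where its values are $2$ and $0$. The even coefficients therefore sum to $1$, and so do the odd ones. Now $2\rho_n=A_n+A_{n-2}+\cdots$ is a partial sum of one of these two series, and the terms it omits are negative. It follows that
\begin{equation}\label{positive}
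\rho_n>\tfrac12\qquad\text{for all }n\ge0 .
\end{equation}

Next we expand (\ref{main}) at fixed $m$. In the $n=2$ terms, the single power of $u$ comes either from $\chi_1u$ or from $u/2m\rho$. Thus
\begin{equation}
B=\beta\,mE+(\gamma+\sigma\chi_1m)\,E^2+O(E^3),
\end{equation}
where $\beta$, $\gamma$ and $\sigma$ are analytic functions of $\chi_0$ alone. From $B_0$ and $B_1$,
\begin{equation}
\beta=8\pi-16\pi\rho_2\chi_0+O(\chi_0^2),\qquad\gamma=4\pi+O(\chi_0^2).
\end{equation}

If (\ref{entropy}) holds, its term linear in $E$ gives $S'(m)=\beta m$, and therefore $B=\beta mE+\beta E^2/2$ exactly. Comparing the $m$-independent parts of the $E^2$ terms gives $2\gamma=\beta$. But
\begin{equation}
2\gamma-\beta=\frac{37\pi}4\,\chi_0+O(\chi_0^2),
\end{equation}
so a sufficiently small $\chi_0$ must vanish. Then $\beta=8\pi$, $S=S_{BH}+\text{const}$ and $B=B_0$.

Suppose now that $\chi$ is not identically zero, and let $\chi_k$, with $k\ge1$, be its first nonzero coefficient. The terms of (\ref{main}) with $j\ge2$ begin at order $E^{2k+1}$ or higher. Consequently
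\begin{equation}
B-B_0=-4\pi m\,(k+2)\,\rho_{k+2}\,\chi_k\,(2E)^{k+1}+O(E^{k+2}),
\end{equation}
which is nonzero by (\ref{positive}). This contradicts $B=B_0$, so $\chi=0$ and the statement is proved. The converse is (\ref{B0}).

It is known that two species with different limiting speeds lead to a conflict with black hole thermodynamics \cite{DS,EFJW}. Here one species is enough to spoil (\ref{entropy}). This happens even for a linear dispersion relation, for which the test-particle spectrum is thermal. In that case the obstruction is in the self-gravitation term of order $E^2$.

The failure of (\ref{entropy}) also shows up in successive emissions. Treat two emissions, of energies $E_1$ and $E_2$, as separate tunneling events. Any law of the form (\ref{entropy}), including (\ref{arz}), makes their joint probability independent of their order. Equation (\ref{new}) gives instead, to first order in $\eta$,
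\begin{equation}
\ln\frac{\Gamma(M,E_1)\,\Gamma(M-E_1,E_2)}{\Gamma(M,E_2)\,\Gamma(M-E_2,E_1)}=-\frac{2179\,\pi}{512}\,\eta\,E_1E_2\left(E_1^2-E_2^2\right).
\end{equation}
The asymmetry does not depend on $M$. It needs both effects, and disappears if either back-reaction or dispersion is neglected.

These results have two limitations. First, the numerical coefficients belong to the theory (\ref{grav}), and another dynamics for the preferred frame would in general change them. Second, like \cite{PW,Arzano}, we have computed the exponent of $\Gamma$ and not its prefactor. Higher orders in $\hbar$, or higher-curvature terms in (\ref{grav}), may contribute a term proportional to $E/M$, and we do not exclude a logarithm of that origin. Such a term would be smaller than the $\eta ME^3$ term of (\ref{new}) by a factor of order $(ME)^{-2}$ when its coefficient is comparable to $\eta$. It could compete near the Hawking temperature, but not in the WKB regime $ME\gg1$.

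In summary, we have derived from a single action the tunneling exponent of a shell that gravitates and has a modified dispersion relation, to all orders in both effects. For massless shells, the identification of this exponent with a change of entropy holds only in the Lorentz-invariant case. A Planck-scale dispersion relation leaves the surface gravity seen by soft quanta unchanged at this order, and it shows up instead through terms of higher order in the emitted energy.

\begin{thebibliography}{99}
\bibitem{Bek} J.~D.~Bekenstein, Phys. Rev. D {\bf 7}, 2333 (1973).
\bibitem{Haw} S.~W.~Hawking, Commun. Math. Phys. {\bf 43}, 199 (1975).
\bibitem{KW} P.~Kraus and F.~Wilczek, Nucl. Phys. B {\bf 433}, 403 (1995), gr-qc/9408003.
\bibitem{KVK} E.~Keski-Vakkuri and P.~Kraus, Nucl. Phys. B {\bf 491}, 249 (1997).
\bibitem{PW} M.~K.~Parikh and F.~Wilczek, Phys. Rev. Lett. {\bf 85}, 5042 (2000), hep-th/9907001.
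\bibitem{MP} S.~Massar and R.~Parentani, Nucl. Phys. B {\bf 575}, 333 (2000).
\bibitem{Unruh} W.~G.~Unruh, Phys. Rev. D {\bf 51}, 2827 (1995).
\bibitem{BMPS} R.~Brout, S.~Massar, R.~Parentani and P.~Spindel, Phys. Rev. D {\bf 52}, 4559 (1995), hep-th/9506121.
\bibitem{CJ} S.~Corley and T.~Jacobson, Phys. Rev. D {\bf 54}, 1568 (1996), hep-th/9601073.
\bibitem{Corley} S.~Corley, Phys. Rev. D {\bf 57}, 6280 (1998), hep-th/9710075.
\bibitem{LR} U.~Leonhardt and S.~Robertson, New J. Phys. {\bf 14}, 053003 (2012).
\bibitem{WYY} P.~Wang, H.~Yang and S.~Ying, arXiv:1505.04568.
\bibitem{DLS} F.~Del Porro, S.~Liberati and M.~Schneider, arXiv:2406.14603 and arXiv:2604.24861.
\bibitem{Arzano} M.~Arzano, ``Tunneling through the quantum horizon,'' hep-th/0504188.
\bibitem{AMV} M.~Arzano, A.~J.~M.~Medved and E.~C.~Vagenas, JHEP {\bf 0509}, 037 (2005), hep-th/0505266.
\bibitem{AAP} G.~Amelino-Camelia, M.~Arzano and A.~Procaccini, Phys. Rev. D {\bf 70}, 107501 (2004).
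\bibitem{Rainbow} See, for example, ``Hawking radiation as tunneling from Gravity's rainbow,'' gr-qc/0703055.
\bibitem{Horava} P.~Ho\v{r}ava, Phys. Rev. D {\bf 79}, 084008 (2009), arXiv:0901.3775.
\bibitem{BRS} J.~Bellor\'in, A.~Restuccia and A.~Sotomayor, arXiv:1302.1357.
\bibitem{FMP} W.~Fischler, D.~Morgan and J.~Polchinski, Phys. Rev. D {\bf 42}, 4042 (1990).
\bibitem{MGKN} F.~Mercati, H.~Gomes, T.~Koslowski and A.~Napoletano, arXiv:1509.00833.
\bibitem{Estabrook} F.~Estabrook, H.~Wahlquist, S.~Christensen, B.~DeWitt, L.~Smarr and E.~Tsiang, Phys. Rev. D {\bf 7}, 2814 (1973).
\bibitem{BBM} P.~Berglund, J.~Bhattacharyya and D.~Mattingly, Phys. Rev. D {\bf 85}, 124019 (2012).
\bibitem{DS} S.~L.~Dubovsky and S.~M.~Sibiryakov, Phys. Lett. B {\bf 638}, 509 (2006).
\bibitem{EFJW} C.~Eling, B.~Z.~Foster, T.~Jacobson and A.~C.~Wall, Phys. Rev. D {\bf 75}, 101502 (2007).
\end{thebibliography}
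\end{document}
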